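\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ninf}[1]{\Vert#1\Vert_\infty}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp High-dimensional Central Limit Theorems for Unbounded Summands in the Degenerate Case}
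\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We consider the Gaussian approximation, over hyperrectangles, of a normalized sum of $n$ independent random vectors in $\IR^d$. The coordinates are sub-exponential with parameter $B$. The correlation matrix may be singular, but its $2\times2$ principal minors are at least $\alpha^2$. We show that the worst-case error is of exact order
$\min\{1,\,Bn^{-1/2}(\log d)^{3/2}\log\min(eB/\alpha,n)\}$,
and that non-degeneracy of triples of components does not change this order. This answers a question of Fang, Koike, Liu and Zhao. We also show that the factor $\alpha^{-2}\log d$ in front of an error in the covariance matrix is optimal. Finally, for fixed $\alpha>0$, we obtain the optimal rate $n^{-1/2}(\log d)^{3/2}$ when the maximum norm of the summands has only four moments. The previous rate was $n^{-1/3}$, and fewer moments do not suffice. The proofs rest on a bound, obtained by Stein's method, for the probability that a non-Gaussian sum is close to two facets at once.

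\medskip

\section{Introduction and main results}

Since \citet{CCK13,CCK17}, it has been known that a sum of independent random vectors is approximately Gaussian on hyperrectangles even if the dimension is exponentially large in a power of the sample size. Let $X_1,\dots,X_n$ be independent mean-zero random vectors in $\IR^d$, where $n,d\geq3$. Put $W=n^{-1/2}\sum_{i=1}^nX_i$, let $G\sim N(0,\Sigma)$, and write
\[
\rho(W,G):=\sup_{a,b\in\IR^d}|P(a\leq W\leq b)-P(a\leq G\leq b)|,\qquad \Delta:=\ninf{\Cov(W)-\Sigma},
\]
where $\ninf{\cdot}$ is the largest absolute entry. We measure the degeneracy of $\Sigma$ by a number $\alpha\in[0,1]$ such that
\begin{equation}\label{eq:gap}
\Sigma_{jj}=1,\qquad 1-\Sigma_{jk}^2\geq\alpha^2\quad\text{for all }j\ne k.
\end{equation}
\citet[Theorem 1.1]{FKLZ} assumed in addition that
\begin{equation}\label{eq:three}
\Var(G_l\,|\,G_j,G_k)\geq\beta^2\quad\text{for all distinct }j,k,l
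\end{equation}
and that $\E\exp(|X_{ij}|/B)\leq2$. They proved
\begin{equation}\label{eq:fklz}
\rho(W,G)\leq\frac{C\Delta}{\alpha^2}(\log d)\log n+\frac{CB^3}{\alpha^2\beta^2\sqrt n}(\log d)^2\sqrt{\log(dn)}(\log n)^4 .
\end{equation}
Their Remark 1.1(b) asks for the optimal dependence on $\alpha$, $\beta$, $B$ and $\log d$. Their Remark 1.3 asks whether the factor $\alpha^{-2}$ multiplying $\Delta$ can be improved.

The case of bounded summands has recently been settled. Following \citet{GZ}, \citet{LM} and \citet{CCKKa}, it was shown by \citet[Theorem 1.1]{HC} that if $\Sigma=\Cov(W)$ has unit diagonal, then
\begin{equation}\label{eq:HC}
\max_i\ninf{X_i}\leq\delta\sqrt n\ \text{ a.s.}\qquad\Longrightarrow\qquad\rho(W,G)\leq C\delta(\log d)^{3/2}.
\end{equation}
For sub-exponential summands, truncation turns this into $CBn^{-1/2}(\log d)^{3/2}\log n$. Under \eqref{eq:gap}, \citet{CCKKb} removed $\log n$ from the first term of \eqref{eq:fklz}. For fixed $B$ and $\alpha>0$, they reduced the second term to the order $n^{-1/2}\sqrt{\log d}\,\log(dn)$, by estimates which carry negative powers of $\alpha$. This order is optimal if $d$ is at least a power of $n$. Our first two theorems determine the order for all values of $n$, $d$ and $\alpha$, together with the dependence on $B$.

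\begin{theorem}\label{thm:main}
Assume \eqref{eq:gap}. Suppose that $\E\exp(|X_{ij}/B|^\nu)\leq2$ for all $i,j$, where $B\geq1$ and $\nu\in[1,2]$. Put
\[
\ell:=\log\min\{eB/\alpha,\,n\}.
\]
Then, for an absolute constant $C$,
\begin{equation}\label{eq:main}
\rho(W,G)\leq C\min\Big\{\frac{\Delta}{\alpha^2},\sqrt\Delta\Big\}\log d+\frac{CB\,\ell^{1/\nu}}{\sqrt n}(\log d)^{3/2}.
\end{equation}
If $\alpha=0$, each minimum is understood as its second entry.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
There are absolute constants $c,B_0>0$ with the following properties.

{\rm(a)} For all $n,d\geq3$, $\alpha\in[0,1]$, $B\geq B_0$ and $\nu\in[1,2]$, there are i.i.d.\ vectors $X_i$ which satisfy the conditions of Theorem \ref{thm:main} with $\Sigma=\Cov(W)$, and \eqref{eq:three} with $\beta=\alpha$, such that
\begin{equation}\label{eq:lower}
\rho(W,G)\geq c\min\Big\{1,\frac{B\,\ell^{1/\nu}}{\sqrt n}(\log d)^{3/2}\Big\}.
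\end{equation}

{\rm(b)} For all $\alpha\in(0,1/2]$ and $d\geq\alpha^{-2}$, there is a covariance matrix $\Sigma$ satisfying \eqref{eq:gap} such that, with $G^\Delta\sim N(0,\Sigma+\Delta I_d)$,
\[
\liminf_{\Delta\downarrow0}\frac{\rho(G^\Delta,G)}{\Delta}\geq\frac{c\log d}{\alpha^2}.
\]
\end{theorem}

\begin{remark}
(a) Condition \eqref{eq:three} implies \eqref{eq:gap} with $\alpha=\beta$, so one may take $\beta\leq\alpha$. For $\nu=1$ and $\Sigma=\Cov(W)$, the two theorems therefore give the exact worst-case order under the hypotheses of \eqref{eq:fklz}. It does not depend on $\beta$, and it depends on $\alpha$ only through a logarithm. The factor $\log n$ from truncation is necessary when $\alpha=0$ and disappears when $B/\alpha$ is bounded. The choice $\nu=2$ covers sub-Gaussian coordinates.

(b) The first term of \eqref{eq:main} is not new: its two forms are due to \citet{CCKKb} and \citet{CCKK22}. Theorem \ref{thm:lower}(b) shows that the coefficient in the linear form cannot be reduced, which answers the second question above. In the second term, the new upper bound concerns the range $B/\alpha\leq n^{1/400}$. Outside that range we appeal to \eqref{eq:HC}.
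\end{remark}

Under polynomial moment conditions, the same method improves the power of $n$.

\begin{theorem}[Finite moments]\label{thm:moment}
Assume \eqref{eq:gap} with $\alpha>0$. Suppose that $n^{-1}\sum_{i=1}^n\E\ninf{X_i}^q\leq B^q$ for some $q\in(2,4]$. Then, for an absolute constant $C$,
\[
\rho(W,G)\leq\frac{C\Delta}{\alpha^2}\log d+\frac{CB^2}{n^{1-2/q}}\Big(\frac{(\log d)^{3/2}}{\alpha^2}+\frac{\log d}{\alpha^6}\Big).
\]
\end{theorem}

\begin{proposition}\label{prop:q}
Fix $q\in(2,4]$. For all large $n$, there are i.i.d.\ vectors in $\IR^3$ which satisfy the conditions of Theorem \ref{thm:moment} with $\Delta=0$, $\alpha^2=1/2$ and an absolute constant $B$, such that $\rho(W,G)\geq cn^{-(1-2/q)}$.
\end{proposition}

\begin{remark}
(a) Without a positive $\alpha$, the optimal power of $n$ under this moment condition is $n^{-(q-2)/(2q)}$ \citep{CCKKa,HC}. For fixed $\alpha>0$, \citet{CCKKb} obtained $n^{-(q-2)/(2(q-1))}$, which is $n^{-1/3}$ at $q=4$. By the two results above, the correct power is $n^{-(q-2)/q}$. In particular, the rate $n^{-1/2}$ requires exactly four moments.

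(b) For $q=4$, the power of $\log d$ is optimal too, since the example in Theorem \ref{thm:lower}(a) with $\alpha=1$ and $B=B_0$ is uniformly bounded. We do not claim that the term in $\alpha^{-6}$ is optimal. For $q<4$, the bounds of \citet{CCKKb} allow larger $d$ than ours.
\end{remark}

\begin{remark}[Method]
We use the logistic smoothing of \citet{CCKKa}, a variant of the Bernoulli interpolation of \citet{AL}, and a recursion for $\rho$ as in \citet{Go91} and \citet{FKLZ}. Smoothing at a scale $h$ usually costs an amount linear in $h$. Since $h$ must exceed the truncation level, that level then enters the final bound. Lemmas \ref{lem:one} and \ref{lem:two} show that under \eqref{eq:gap} the cost is quadratic in $h$, for the sum as well as for its Gaussian limit. This allows $h$ to be as large as $n^{-1/4}$. What remains is the third-moment term, and the factor $\ell$ comes from its estimate in Lemma \ref{lem:gauss}(c).
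\end{remark}

\paragraph{Organization.} Section \ref{sec:lem} states the lemmas. The lower bounds are proved in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. Section \ref{sec:prooflem} contains the proofs of the lemmas.

\paragraph{Notation.} We write $L=\log d$ and $m=2d$. For $z\in\IR^d$, let $\bar z=(z,-z)\in\IR^m$, and let $\bar\Sigma=\Cov(\bar G)$. The vector of ones is $\one$. We regard $\nabla^kf$ as a $k$-linear form, and $\|\cdot\|_1$ is the sum of the absolute entries of a tensor. The standard normal density and distribution function are $\phi$ and $\Phi$. The letters $C$ and $c$ stand for positive absolute constants whose values may change.

\section{Lemmas}\label{sec:lem}

Every closed bounded hyperrectangle has the form $R(x)=\{z:\bar z\leq x\}$ with $x\in\IR^m$. Its side lengths are $x_j+x_{d+j}$, $1\leq j\leq d$. We call $x$ \emph{proper} if they are all positive. We call $x$ \emph{balanced} if, in addition, the second smallest is at most three times the smallest. Put
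\[
\Psi(x)=P(\bar G\leq x),\qquad M(y)=\max_{j\leq m}y_j .
\]
The first lemma collects Nazarov's inequality (see \citealp{CCK17n}) and Proposition 2.1 of \citet{CCKK22}.

\begin{lemma}\label{lem:known}
Let $\Sigma$ have unit diagonal. For every $x$, the variable $M(\bar G-x)$ has a density bounded by $C\sqrt L$. If $G'\sim N(0,\Sigma')$, then $\rho(G',G)\leq CL\ninf{\Sigma'-\Sigma}^{1/2}$.
\end{lemma}

Let $\psi:\IR\to[0,1]$ be even and non-increasing on $[0,\infty)$. Writing it as a mixture of indicators of intervals, we get for any random vector $V$
\begin{equation}\label{eq:anti}
\E\psi(M(\bar V-x))\leq C\sqrt L\int_\IR\psi+2\rho(V,G).
\end{equation}

For random vectors $\xi_1,\dots,\xi_n$ in $\IR^d$, define
\begin{equation}\label{eq:E}
\tau(\kappa)=\max_{j,k}\Big(\sum_{i=1}^n\E\big[\xi_{ij}^2\xi_{ik}^21_{\{|\xi_{ij}|>\kappa\}}\big]\Big)^{1/2},\qquad
\cE=\inf_{\kappa\geq0}\Big\{\kappa+\frac{\tau(\kappa)}{\alpha^2}\Big\}.
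\end{equation}

\begin{lemma}\label{lem:gauss}
Let $\Sigma$ be invertible and satisfy \eqref{eq:gap} with $\alpha>0$. Let $x$ be proper.

{\rm(a)} $\|\nabla^2\Psi(x)\|_1\leq CL/\alpha^2$.

{\rm(b)} If $x$ is balanced, then $|\Psi(x+s\one)-\Psi(x)-s\nabla\Psi(x)[\one]|\leq CLs^2/\alpha^2$ for all $s\in\IR$.

{\rm(c)} If the $\xi_i$ are bounded and $\sum_i\E\xi_i\xi_i^\top=\Sigma$, then $|\sum_i\E\nabla^3\Psi(x)[\bar\xi_i^{\otimes3}]|\leq C\cE L^{3/2}$.
\end{lemma}

The first inequality of the next corollary is due to \citet{CCKKb}.

\begin{corollary}\label{cor:comp}
Assume \eqref{eq:gap} with $\alpha>0$. Let $G'\sim N(0,\Sigma')$, and let $Y$ be a mean-zero vector independent of $G$. Then
\[
\rho(G',G)\leq\frac{CL}{\alpha^2}\ninf{\Sigma'-\Sigma},\qquad\rho(G+Y,G)\leq\frac{CL}{\alpha^2}\E\ninf{Y}^2.
\]
\end{corollary}

Next, fix $h\in(0,1]$ and let $g(s)=1/(1+e^s)$. Define the following functions of $y\in\IR^m$:
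\[
F=h\log\sum_{j=1}^me^{y_j/h},\qquad f=g(F/h),\qquad p_j=\partial_jF=e^{(y_j-F)/h},
\]
\[
N=\sum_j\sqrt{p_j}\,(1-p_j),\qquad Q=Ne^{-|F|/(2h)},\qquad S=\sum_jp_je^{-|y_j|/(2h)}.
\]
The function $f$ is a smooth version of $1_{\{M\leq0\}}$. Roughly speaking, $S$ detects that $y$ is within distance $h$ of a facet of this orthant, and $Q$ that it is near two or more facets. For $r>0$, let $\chi_r$ equal $1$ on $(-\infty,-r]$, equal $0$ on $[r,\infty)$, and be linear in between.

\begin{lemma}\label{lem:point}
Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis. For $0\leq k\leq5$ and $0<r\leq h$,
\begin{gather}
\Big\|h^k\nabla^kf-\sum_jp_j\,g^{(k)}(y_j/h)\,\mathbf e_j^{\otimes k}\Big\|_1\leq CQ,\label{eq:P1}\\
\Big|\chi_r(M)-\sum_jp_j\chi_r(y_j)\Big|\leq CQ,\qquad S\leq e^{-|M|/(2h)}+2Q.\label{eq:P2}
\end{gather}
Moreover, $Q(y+z)\leq CQ(y)$ and $S(y+z)\leq CS(y)$ whenever $\ninf z\leq2h$.
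\end{lemma}

The last two lemmas concern a sum $V=\zeta_0+\sum_{i=1}^n\zeta_i$ of independent mean-zero vectors in $\IR^d$. Here $\zeta_0$ is Gaussian and, for some $\lambda>0$ and all $j$,
\begin{equation}\label{eq:V}
\max_{1\leq i\leq n}\ninf{\zeta_i}\leq h,\qquad\sum_{i=1}^n\E\zeta_{ij}^4\leq\lambda^2,\qquad\frac12\leq\Var(V_j)\leq1.
\end{equation}
Given $x\in\IR^m$, put $Y=\bar V-x$ and
\[
\Theta(V,x)=\E\Big[Q(Y)+\Big(h+h\ninf V+\frac\lambda h\Big)S(Y)\Big].
\]

\begin{lemma}[One facet]\label{lem:one}
Assume \eqref{eq:V}. For $k\in\{4,5\}$ and $z_1,\dots,z_k\in[-1,1]^m$,
\begin{equation}\label{eq:one1}
\big|\E\nabla^kf(Y)[z_1,\dots,z_k]\big|\leq Ch^{-k}\Theta(V,x).
\end{equation}
For $\lambda\leq r\leq h$,
\begin{equation}\label{eq:one2}
|\E\chi_r(M(Y))-\E f(Y)|\leq C\Theta(V,x)+\frac{C\lambda}{r}\,\E\frac1{1+M(Y)^2/r^2}.
\end{equation}
\end{lemma}

\begin{lemma}[Two facets]\label{lem:two}
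There is an absolute constant $K_0\geq2$ such that the following holds. Assume \eqref{eq:V}, and let $\Cov(V)=\Sigma$ be invertible and satisfy \eqref{eq:gap} with $\alpha>0$. Suppose that
\begin{equation}\label{eq:K}
K\geq K_0,\qquad\lambda\leq\frac{\alpha^2h}{K},\qquad w^2L\leq\frac1{12},\quad\text{where }w:=\frac{Kh}{\alpha^2}.
\end{equation}
Then for every balanced $x$, with $C$ independent of $K$,
\[
\Theta(V,x)\leq C\Big(\eps_0+\frac{\rho(V,G)}K\Big),\qquad\eps_0:=\frac{w^2L}{\alpha^2}+K\lambda\sqrt L.
\]
\end{lemma}

\section{Proof of Theorem \ref{thm:lower} and Proposition \ref{prop:q}}\label{sec:lower}

By monotone convergence, $\rho$ also controls unbounded hyperrectangles. In particular, appending independent coordinates does not decrease it.

\subsection{Proof of Theorem \ref{thm:lower}(a)}

The example combines skewed coordinates, as in \citet{FK21}, with blocks of nearly equal coordinates, as in \citet{CCKKa}. Let $c_0$ be a small absolute constant and $B_0=3/c_0$. Coordinates which are not specified below are independent random signs.

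For bounded $n$, independent signs give \eqref{eq:lower}, because $W_1$ has an atom of mass $2^{-n}$. For large $n$, we may assume $3L^{3/2}\leq c_0\sqrt n$. Indeed, lowering $d$ to the largest integer with this property changes the right side of \eqref{eq:lower} by at most a constant factor. Put
\[
\delta=c_0\min\{B\ell^{1/\nu}n^{-1/2},L^{-3/2}\},\qquad a=\delta\sqrt n\geq3,\qquad
s^2=\begin{cases}\max\{\delta,2\alpha^2\},&\alpha\leq1/3,\\1,&\alpha>1/3.\end{cases}
\]
We must obtain $\rho(W,G)\geq c\delta L^{3/2}$.

Let $p\leq1/4$ solve $a^2p(1-p)=s^2$, and let $\epsilon$ be Bernoulli with mean $p$. The Orlicz norm associated with $e^{|u|^\nu}-1$ of $a(\epsilon-p)$ is at most $2a(\log(1/p))^{-1/\nu}$. We claim that this is at most $B/2$. The claim is clear if $a\leq\sqrt{c_0}B$. Otherwise $a^2\geq B$, so that
\[
\frac1p\geq\frac{a^2}{2s^2}\geq\min\Big\{\sqrt n,\frac{B}{18\alpha}\Big\}\geq e^{\ell/2},
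\]
and the claim follows from $a\leq c_0B\ell^{1/\nu}$. Hence $a(\epsilon-p)$ satisfies the tail condition, even after adding a centered Gaussian variable of variance at most one.

The normalized sum of $n$ copies of $a(\epsilon-p)$ is $\eta=\delta(S_n-np)$, where $S_n$ is binomial with variance $v=s^2/\delta^2\geq1/\delta$. We next show that
\begin{equation}\label{eq:bin}
P(\eta\geq sz+\delta z^2/60)\geq1-\Phi(z)\qquad\text{for }8\leq z\leq\sqrt v/2.
\end{equation}
Let $I(u)$ be $n$ times the Kullback--Leibler divergence of the Bernoulli law with mean $p+u/n$ from that with mean $p$. By \citet{ZS}, $P(S_n\geq np+u)\geq1-\Phi(\sqrt{2I(u)})$ whenever $np+u$ is an integer in $(np,n)$. For $0\leq u\leq v$,
\[
I''(u)=\frac1{v+(1-2p)u-u^2/n}\leq\frac1{v+u/4}\leq\frac1v\Big(1-\frac u{5v}\Big).
\]
Integrating twice gives $\sqrt{2vI(u)}\leq u-u^2/(30v)$. Choose $u$ such that $np+u$ is an integer and $0\leq u-z\sqrt v-z^2/60<1$. Then $\sqrt{2I(u)}\leq z$, which proves \eqref{eq:bin}.

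Let $k$ be the largest integer with $k(k+1)\leq d$, and define $z\geq8$ by $1-\Phi(z)=(1-\Phi(8))/k$. Then $z\asymp\sqrt L$, $\phi(z)\asymp z/k$ and $z+1\leq\sqrt v/2$. We use $k$ independent copies of a block of at most $k+1$ coordinates. It suffices to find a block and an orthant whose exit probabilities $\pi_W$ and $\pi_G$ satisfy
\begin{equation}\label{eq:block}
\pi_G\leq\frac1{2k},\qquad\pi_W-\pi_G\geq\frac{c\delta L^{3/2}}k,
\end{equation}
since then $\rho(W,G)\geq(1-\pi_G)^k-(1-\pi_W)^k\geq c\delta L^{3/2}$.

If $\alpha>1/3$, the block is the single coordinate $\eta$, with threshold $z+\delta z^2/120$. Then $\Sigma=I_d$, and \eqref{eq:block} follows from \eqref{eq:bin}.

If $\alpha\leq1/3$, put $s'=\sqrt{1-s^2}$. The block of $W$ is $(Z_0,s'Z_0+\eta_1,\dots,s'Z_0+\eta_k)$, where $Z_0$ is standard normal and the $\eta_j$ are independent copies of $\eta$. In $G$, the $\eta_j$ are replaced by $sZ_j$ with independent standard normal $Z_j$. Any coordinate of $G$ has conditional variance at least $s^2/2\geq\alpha^2$ given two others, so \eqref{eq:gap} and \eqref{eq:three} hold. Put $Z_*=\max_{1\leq j\leq k}Z_j$, $x=(s+s')z$ and
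\[
T=s'Z_0+\max\{sz,\eta_1,\dots,\eta_k\},\qquad T'=s'Z_0+s\max\{z,Z_*\}.
\]
Then $\pi_W=P(T>x)$ and $\pi_G=P(T'>x)$ are the exit probabilities of one orthant. Since $\phi(z+u)\leq\phi(z)e^{-zu}$ and $s/s'\leq2/3$,
\[
\pi_G\leq P(Z_0>z)+kP(Z_1>z,\ s'Z_0+sZ_1>x)\leq1-\Phi(z)+\frac{3k\phi(z)^2}{z^2}\leq\frac1{2k}.
\]
Couple $\eta_j$ and $Z_j$ by their quantiles. By \eqref{eq:bin}, $T\geq T'$ on $\{Z_*\leq\sqrt v/2\}$, and $T\geq T'+\delta z^2/60$ on $\{z\leq Z_*\leq z+1\}$. The latter event has probability at least $c$. Given $Z_*$ in this range, the condition $x-\delta z^2/60<T'\leq x$ says that $Z_0$ lies in a subinterval of $[0,z]$ of length at least $\delta z^2/60$. Therefore
\[
\pi_W-\pi_G\geq c\delta z^2\phi(z)-ke^{-v/8}.
\]
Since $v\geq1/\delta\geq L/c_0$, we have $k^2e^{-v/8}\leq e^{-1/(16\delta)}\leq C\delta^2$. This gives \eqref{eq:block} for small $c_0$.

\subsection{Proof of Theorem \ref{thm:lower}(b)}

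The example is a polygonal rounding of the edges of an orthant. Let $J=\lfloor1/(2\alpha)\rfloor$, $\eps=\pi/(6J)$ and $\theta_l=\pi/6+l\eps$ for $0\leq l\leq J$. Let $k\geq2$ be maximal with $\binom k2\leq\sqrt d$, and define $z\geq1$ by $1-\Phi(z)=1/(4k)$. For independent standard normal $Z_1,\dots,Z_k$, take the coordinates and thresholds
\[
G_{abl}=Z_a\cos\theta_l+Z_b\sin\theta_l,\qquad x_{abl}=z(\cos\theta_l+\sin\theta_l)+1/z,
\]
where $1\leq a<b\leq k$ and $0\leq l\leq J$. There are at most $d$ of them, and we append independent normal coordinates, which play no role. All correlations lie in $[0,\cos\eps]$ and $\sin\eps\geq1/(2J)\geq\alpha$. Thus \eqref{eq:gap} holds.

Let $H$ be the distribution function of the above coordinates of $G^\Delta$, $\Delta>0$. Its density $\varphi$ satisfies $(\Sigma+\Delta I)\nabla\varphi(y)=-y\varphi(y)$. Integrating this over a facet and using the heat equation, we get
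\begin{equation}\label{eq:heat}
-\frac{d}{d\Delta}H(x)=-\frac12\sum_j\partial_{jj}H(x)=\frac1{2(1+\Delta)}\Big(\sum_jx_j\partial_jH(x)+\sum_{j\ne j'}\Sigma_{jj'}\partial_{jj'}H(x)\Big).
\end{equation}
All terms on the right are non-negative. Here $\partial_{jj'}H(x)$ is the density of $(G^\Delta_j,G^\Delta_{j'})$ at $(x_j,x_{j'})$, multiplied by the conditional probability of the other constraints.

Take $j=(a,b,l-1)$ and $j'=(a,b,l)$, and put $\theta=\theta_l-\eps/2$. For $\Delta=0$, both constraints are tight exactly when
\[
(Z_a-z,Z_b-z)=\frac{(\cos\theta,\sin\theta)}{z\cos(\eps/2)}\in(0,1/z)^2.
\]
All other constraints then hold strictly if the remaining $Z$'s are below $z$, which has probability at least $3/4$. By weak convergence of the conditional laws,
\[
\liminf_{\Delta\downarrow0}\partial_{jj'}H(x)\geq\frac{3\phi(z+1/z)^2}{4\sin\eps}\geq\frac{cL}{k^2\alpha}.
\]
There are $J\binom k2\geq ck^2/\alpha$ such pairs, each with $\Sigma_{jj'}\geq1/2$. Integrating \eqref{eq:heat} completes the proof.

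\subsection{Proof of Proposition \ref{prop:q}}

Let $s=n^{1/q-1/2}$ and
\[
X_i=\Big(Z_{i1},\ Z_{i2},\ \sqrt{1-s^2}\,\frac{Z_{i1}+Z_{i2}}{\sqrt2}+s\sqrt n\,\epsilon_i\Big).
\]
Here the $Z_{ij}$ are standard normal, $P(\epsilon_i=1)=P(\epsilon_i=-1)=1/(2n)$, $\epsilon_i=0$ otherwise, and all variables are independent. The conditions hold because $\E|s\sqrt n\epsilon_i|^q=1$.

The probability $P(Z_{11}\geq0,Z_{12}\geq0,Z_{11}+Z_{12}\leq\sqrt2u)$ is at most $u_+^2/(2\pi)$, and is asymptotic to this as $u\downarrow0$. The sum $\sum_i\epsilon_i$ has bounded fourth moments and converges in law to an integer-valued variable $\zeta$. So, for fixed $t$,
\[
2\pi s^{-2}P(W_1\geq0,W_2\geq0,W_3\leq st)\to\E(t-\zeta)_+^2 .
\]
For $G$, the same holds with a standard normal variable in place of $\zeta$. The function $t\mapsto\E(t-\zeta)_+^2$ determines the law of $\zeta$, so the two limits differ for some $t$. Hence $\rho(W,G)\geq cs^2$ for large $n$.

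\section{Proof of Theorems \ref{thm:main} and \ref{thm:moment}}\label{sec:upper}

There are three steps. We first pass from indicators to the smooth function $f$. We then prove two bounds for bounded summands, in which the uniform bound on the summands plays only a secondary role. Truncation gives the theorems.

\subsection{Step 1: Smoothing}

Let $V$ satisfy the conditions of Lemma \ref{lem:two}, and write $\rho=\rho(V,G)$. We show that
\begin{equation}\label{eq:smooth}
\rho\leq2\sup_{x\text{ balanced}}|\E f(\bar V-x)-\E f(\bar G-x)|+C(\eps_0+\rho/K).
\end{equation}

Put $r=K\lambda\leq h$. Consider a hyperrectangle whose two smallest side lengths are $D_1\leq D_2$. If $D_1<4r$, both of its probabilities are at most $Cr$. This follows from the univariate Berry--Esseen theorem, since $\sum_{i\geq1}\E|\zeta_{ij}|^3\leq\lambda$ and $\zeta_0$ can be split into arbitrarily small summands.

Otherwise, write the shortest side as the difference of two intervals of lengths $D_1+D_2$ and $D_2$. The hyperrectangle becomes the difference of two hyperrectangles, each with smallest side length $D_2\geq4r$ and second smallest at most $2D_2$. Let $R$ be one of them and $R(x)$ its closure. Then $x\pm r\one$ are balanced, and
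\[
\chi_r\big(M(\bar z-(x-r\one))\big)\leq1_R(z)\leq\chi_r\big(M(\bar z-(x+r\one))\big).
\]
By Lemma \ref{lem:known}, the Gaussian expectations of the two bounds differ by at most $Cr\sqrt L$. Hence
\[
\rho\leq2\sup_{x\text{ balanced}}|\E\chi_r(M(\bar V-x))-\E\chi_r(M(\bar G-x))|+Cr\sqrt L .
\]
Now apply \eqref{eq:one2} and Lemma \ref{lem:two} to both $V$ and $G$. By \eqref{eq:anti}, the last term of \eqref{eq:one2} is at most $C(r\sqrt L+\rho)/K$. This proves \eqref{eq:smooth}.

\subsection{Step 2: Bounded case}

\begin{proposition}\label{prop:bdd}
Let $W=\sum_{i=1}^n\xi_i$, where the $\xi_i$ are independent, have mean zero and satisfy $\ninf{\xi_i}\leq\delta$. Suppose that $\Sigma=\Cov(W)$ satisfies \eqref{eq:gap} with $\alpha>0$. Let $\cE$ be as in \eqref{eq:E}, and let $\Gamma=\sum_i\E\ninf{\xi_i}^4$.

{\rm(i)} We have $\rho(W,G)\leq C\cE L^{3/2}+C\alpha^{-6}(\delta^2+\sqrt\Gamma)L$.

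{\rm(ii)} If $\delta<n^{-0.49}$ and $\alpha\geq n^{-1/300}$, then $\rho(W,G)\leq C\cE L^{3/2}$.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is invertible. To see this, replace $\xi_i$ by $\sqrt{1-\eps^2}\xi_i+\eps n^{-1/2}\epsilon_i$, where the $\epsilon_i$ are independent vectors of independent signs, and let $\eps\downarrow0$. Condition \eqref{eq:gap} is preserved. The quantities $\delta$, $\Gamma$ and $\cE$ do not increase in the limit, and $\rho$ is lower semicontinuous under weak convergence.

Put $\lambda=2\max_j(\sum_i\E\xi_{ij}^4)^{1/2}$. Since $\sum_i\E\xi_{ij}^2=1$,
\begin{equation}\label{eq:lambda}
n^{-1/2}\leq\lambda/2\leq\min\{\cE,\delta,\sqrt\Gamma\}.
\end{equation}
For the moment, let $K$ and $h\geq2\delta$ satisfy \eqref{eq:K}. The constants do not depend on $K$ until we fix it.

\medskip\noindent{\bf Interpolation.}
For $t\in[0,1]$, put $a=\min\{2,1/(1-t)\}$ and $\theta=(1-t)/a^2$. Let $\eta_i$ be Bernoulli variables with mean $\theta$, and set
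\[
\zeta_i=a\eta_i\xi_i,\qquad W_t=\sqrt t\,G+\sum_{i=1}^n\zeta_i,
\]
all variables being independent. Then $W_0=W$, $W_1=G$ and $\Cov(W_t)=\Sigma$. Each $W_t$ satisfies \eqref{eq:V}. The $t$-derivatives of $a$ and $\theta$ are bounded, and
\begin{equation}\label{eq:path}
(\theta a^2)'=-1,\qquad(\theta a^3)'=-2\cdot1_{\{t>1/2\}}.
\end{equation}
Let $\rho_*=\sup_t\rho(W_t,G)$, and let $\Theta_*$ be the supremum of $\Theta(W_t,x)$ over $t$ and balanced $x$. By Lemma \ref{lem:two} and \eqref{eq:smooth},
\begin{equation}\label{eq:rec}
\Theta_*\leq C(\eps_0+\rho_*/K),\qquad
\rho_*\leq2\sup_{x\text{ balanced}}\int_0^1|u_x'(t)|dt+C(\eps_0+\rho_*/K),
\end{equation}
where $u_x(t)=\E f(Y)$ with $Y=\bar W_t-x$.

Fix a balanced $x$ and $t\notin\{0,1/2,1\}$. For $z\in\IR^d$, put $f_i(z)=\E f(Y-\bar\zeta_i+\bar z)$. The vector $W_t-\zeta_i$ satisfies \eqref{eq:V}. If $\ninf z\leq h$, the last assertion of Lemma \ref{lem:point} gives $\Theta(W_t-\zeta_i,x-\bar z)\leq C\Theta_*$. So \eqref{eq:one1} yields
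\begin{equation}\label{eq:fi}
|\nabla^kf_i(z)[z_1,\dots,z_k]|\leq Ch^{-k}\Theta_*\prod_{l=1}^k\ninf{z_l}\qquad(k=4,5,\ \ninf z\leq h).
\end{equation}
With $\xi_i'$ an independent copy of $\xi_i$,
\[
u_x'(t)=\sum_i\E\Big[\theta'\big(f_i(a\xi_i)-f_i(0)\big)+\theta a'\nabla f_i(a\xi_i)[\xi_i]+\frac12\nabla^2f_i(\zeta_i)[\xi_i',\xi_i']\Big].
\]
We expand each term around $0$. At order $k$, the first two terms together give $(\theta a^k)'\E\nabla^kf_i(0)[\xi_i^{\otimes k}]/k!$, which vanishes for $k=1$. By \eqref{eq:path}, the case $k=2$ cancels the constant part of the third term. The linear part of the third term has mean zero. In the terms of order three and four we then replace $\nabla^kf_i(0)$ by $\E\nabla^kf_i(\zeta_i)$, which does not depend on $i$. All errors are bounded by \eqref{eq:fi}, using $\E\zeta_i=0$. Stopping at order three, and at order four, we obtain respectively
\begin{equation}\label{eq:taylor}
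|u_x'(t)-R_3|\leq C\Gamma h^{-4}\Theta_*,\qquad|u_x'(t)-R_3-R_4|\leq Cn\delta^5h^{-5}\Theta_*,
\end{equation}
where
\begin{gather*}
R_3=-\frac13\,1_{\{t>1/2\}}\sum_i\E\nabla^3f(Y)[\bar\xi_i'^{\otimes3}],\qquad R_4=\sum_{j,k,l,s}T_{jkls}\,\E\partial_{jkls}f(Y),\\
T=\sum_i\Big(\frac{(\theta a^4)'}{24}\E\bar\xi_i^{\otimes4}+\frac{1-t}4\,\E\bar\xi_i^{\otimes2}\otimes\E\bar\xi_i^{\otimes2}\Big).
\end{gather*}

For independent standard exponential variables $E_0,\dots,E_m$, we have
\[
f(y)=P\big(y_j\leq h\log(E_j/E_0)\text{ for all }j\big).
\]
Thus $z\mapsto f(\bar z-x)$ is a mixture of indicators of hyperrectangles. Condition on the $E_j$ and the $\zeta_i$, and apply Lemma \ref{lem:gauss}(c) after scaling by $\sqrt t$. Hyperrectangles with empty interior contribute nothing. Since $R_3=0$ unless $t>1/2$, we get
\begin{equation}\label{eq:R3}
|R_3|\leq C\cE L^{3/2}.
\end{equation}

\medskip\noindent{\bf Proof of (i).}
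Take $h=2\max\{\delta,\Gamma^{1/4}\}$. Suppose first that $w^2L\leq1/12$. Then $\lambda\leq h^2\leq\alpha^2h/K$, so \eqref{eq:K} holds. By \eqref{eq:rec}, \eqref{eq:R3} and the first bound in \eqref{eq:taylor},
\begin{equation}\label{eq:close}
\rho_*\leq C(\cE L^{3/2}+\eps_0+\rho_*/K).
\end{equation}
Fix $K$ so large that the last term can be absorbed. Then $\eps_0\leq C(\alpha^{-6}h^2L+\cE\sqrt L)$, and (i) follows. If $w^2L>1/12$ for this $K$, then (i) is trivial.

\medskip\noindent{\bf Proof of (ii).}
By \eqref{eq:lambda}, we may assume that $L\leq n^{1/3}$ and that $n$ exceeds a constant depending on $K$. Take $h=n^{-0.26}$. Then $h\geq2\delta$, \eqref{eq:K} holds, and $\eps_0\leq CK^2\cE L$.

We bound $R_4$ for $t\geq1/n$. For any $b\in\IR^m$, the Cauchy--Schwarz inequality gives
\[
\Big|\sum_sT_{jkls}b_s\Big|\leq C\delta^2\sum_i\E|\bar\xi_{il}||b\cdot\bar\xi_i|\leq C\delta^2\Var(b\cdot\bar G)^{1/2}.
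\]
Hence there are linear functions $H_{jkl}$ of $G$ with $\E H_{jkl}^2\leq C\delta^4$ and $\E H_{jkl}\bar G_s=T_{jkls}$. Gaussian integration by parts gives
\[
R_4=t^{-1/2}\sum_{j,k,l}\E[H_{jkl}\,\partial_{jkl}f(Y)].
\]
In the diagonal terms we integrate by parts once more:
\[
\E[H_{jjj}\partial_{jjj}f(Y)]=t^{-1/2}\E[(H_{jjj}\bar G_j-T_{jjjj})\partial_{jj}f(Y)]-\sum_{k\ne j}\bar\Sigma_{jk}\E[H_{jjj}\partial_{jjk}f(Y)].
\]
By \eqref{eq:P1}, the third derivatives whose indices are not all equal have absolute sum at most $Ch^{-3}Q$. Also $\sum_j|\partial_{jj}f|\leq Ch^{-2}(S+Q)$.

Put $\Lambda=\log(dn)$. Outside an event of probability $(dn)^{-10}$, we have $\max|H_{jkl}|\leq C\delta^2\sqrt\Lambda$ and $\ninf G\leq C\sqrt\Lambda$. The exceptional event contributes at most $C/n$, by the Cauchy--Schwarz inequality and the bounds $S\leq1$, $Q\leq\sqrt m$. Estimating $\E S(Y)$ by \eqref{eq:P2} and \eqref{eq:anti}, we obtain
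\[
|R_4|\leq\frac{C\delta^2\sqrt\Lambda}{h^3\sqrt t}\Theta_*+\frac{C\delta^2\Lambda}{h^2t}\big(h\sqrt L+\rho_*+\Theta_*\big)+\frac Cn .
\]
Use the first bound in \eqref{eq:taylor} for $t<1/n$ and the second for $t\geq1/n$. This gives
\[
\int_0^1|u_x'|\leq C\cE L^{3/2}+C\Big(\frac{\delta^4}{h^4}+\frac{n\delta^5}{h^5}+\frac{\delta^2\sqrt\Lambda}{h^3}\Big)\Theta_*+\frac{C\delta^2\Lambda\log n}{h^2}\big(h\sqrt L+\rho_*+\Theta_*\big).
\]
The three terms in the first bracket are at most $n^{-0.92}$, $n^{-0.15}$ and $Cn^{-1/30}$. Moreover,
\[
\frac{\delta^2\Lambda\log n}{h^2}\leq Cn^{-0.12}\log n\leq\frac1K,\qquad
\frac{\delta^2\Lambda\sqrt L\log n}{h}\leq Cn^{-0.72}(\log n)^2L^{3/2}\leq C\cE L^{3/2}.
\]
So \eqref{eq:close} holds again, and fixing a large $K$ proves (ii).
\end{proof}

\subsection{Step 3: Unbounded case}

Suppose that $\ninf{\Sigma'-\Sigma}\leq\alpha^2/8$. The $2\times2$ principal minors of $\Sigma'$ are at least $\alpha^2-4\ninf{\Sigma'-\Sigma}$. Therefore
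\begin{equation}\label{eq:norm}
\Sigma'_{jj}\in[\tfrac78,\tfrac98],\quad\text{and the correlation matrix of $\Sigma'$ satisfies \eqref{eq:gap} with $\alpha/2$.}
\end{equation}
Recall also that $\rho$ is invariant under a common rescaling of coordinates.

\paragraph{Proof of Theorem \ref{thm:main}.}
Put $b=B/\sqrt n$ and $\omega(u)=\min\{u/\alpha^2,\sqrt u\}$. We may assume that $\Delta\leq1/4$, $bL^{3/2}\leq1$ and $n$ is large, since otherwise \eqref{eq:main} is trivial. Let
\[
X^\circ_{ij}=X_{ij}1_{\{|X_{ij}|>B(12\log n)^{1/\nu}\}},\qquad\hat X_i=X_i-X_i^\circ+\E X_i^\circ,\qquad\hat W=n^{-1/2}\sum_i\hat X_i .
\]
The tail condition gives $\E\exp(|X^\circ_{ij}|/(2B))\leq1+2n^{-6}$. Hence $\E|X_{ij}^\circ|\leq CBn^{-6}$ and $\E|X_{ij}^\circ|^2\leq CB^2n^{-6}$. By Markov's inequality,
\[
P\Big(\max_j\sum_i|X^\circ_{ij}|>2BL\Big)\leq d\,\frac{(1+2n^{-6})^n-1}{e^L-1}\leq Cn^{-5}.
\]
So $\ninf{W-\hat W}\leq CbL$ with probability at least $1-Cn^{-5}$. Also $\ninf{\Cov(\hat W)-\Sigma}\leq\Delta+Cn^{-2}$. Let $\hat G\sim N(0,\Cov(\hat W))$. Lemma \ref{lem:known}, Corollary \ref{cor:comp} and the subadditivity of $\omega$ give
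\[
\rho(W,G)\leq\rho(\hat W,\hat G)+CL\omega(\Delta)+CbL^{3/2}.
\]
To bound $\rho(\hat W,\hat G)$, put $\xi_{ij}=\hat X_{ij}/(n\Var(\hat W_j))^{1/2}$. Then
\[
\ninf{\xi_i}\leq\delta:=Cb(\log n)^{1/\nu},\qquad\E\exp(|\xi_{ij}/(Cb)|^\nu)\leq2 .
\]

Suppose first that $B/\alpha\leq n^{1/400}$ and $\Delta\leq\alpha^2/16$. By \eqref{eq:norm}, Proposition \ref{prop:bdd}(ii) applies with $\alpha/2$. H\"older's inequality gives
\[
\tau(\kappa)^2\leq Cnb^4e^{-c(\kappa/b)^\nu}=CB^2b^2e^{-c(\kappa/b)^\nu}.
\]
Here $\ell=\log(eB/\alpha)$. Taking for $\kappa$ a large multiple of $b\ell^{1/\nu}$, we get $\tau(\kappa)\leq Cb\alpha^2$. Thus $\cE\leq Cb\ell^{1/\nu}$, as required.

In the remaining cases we use \eqref{eq:HC}, which gives $\rho(\hat W,\hat G)\leq C\delta L^{3/2}$. If $B/\alpha>n^{1/400}$, then $\log n\leq400\ell$ and we are done. If $B/\alpha\leq n^{1/400}$ and $\Delta>\alpha^2/16$, then $L\leq n^{1/3}$ implies $\delta\sqrt L\leq C\alpha\leq C\omega(\Delta)$. This completes the proof.

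\paragraph{Proof of Theorem \ref{thm:moment}.}
We condition on the large summands, as in \citet{CCKKa}. Put $\xi_i=X_i/\sqrt n$ and $b=Bn^{1/q-1/2}$, so that $\sum_i\E\ninf{\xi_i}^q\leq b^q$. Let $A_i=\{\ninf{\xi_i}>2b\}$ and $\mu_i=\E[\xi_i\,|\,A_i^c]$. Then
\begin{equation}\label{eq:large}
\sum_iP(A_i)\leq\frac14,\qquad\sum_i\E[\ninf{\xi_i}^k1_{A_i}]\leq b^k\quad(k=1,2),\qquad\sum_i\ninf{\mu_i}\leq2b .
\end{equation}
Let $I=\{i:A_i\text{ occurs}\}$, and write $W=W'+Y$ with
\[
W'=\sum_{i\notin I}(\xi_i-\mu_i),\qquad Y=\sum_{i\in I}\xi_i+\sum_{i\notin I}\mu_i .
\]
Then $\E Y=0$, and $\E\ninf Y^2\leq Cb^2$ by \eqref{eq:large} and independence.

Condition on $I$ and $(\xi_i)_{i\in I}$. Then $W'$ is a sum of independent mean-zero vectors bounded by $4b$. The fourth moments of their maximum norms sum to at most $Cb^4$. By \eqref{eq:large}, the conditional covariance $\Sigma_I$ of $W'$ satisfies
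\[
\Delta_I:=\ninf{\Sigma_I-\Sigma}\leq\Delta+Cb^2(1+|I|).
\]
If $\Delta_I\leq\alpha^2/8$, we use \eqref{eq:norm} and Proposition \ref{prop:bdd}(i), where $\kappa=0$ gives $\cE\leq Cb^2/\alpha^2$. Together with Corollary \ref{cor:comp}, this bounds the conditional distance between $W'$ and $G$ by
\[
Cb^2\big(\alpha^{-2}L^{3/2}+\alpha^{-6}L\big)+C\alpha^{-2}L\Delta_I .
\]
This bound is trivial if $\Delta_I>\alpha^2/8$. Its expectation bounds $\rho(W,G+Y)$, where $G$ is independent of $Y$. Since $\E|I|\leq1/4$, the second inequality of Corollary \ref{cor:comp} finishes the proof.

\section{Proof of lemmas}\label{sec:prooflem}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Write $\bar G_j=v_j\cdot Z$, with $Z\sim N(0,I_d)$ and unit vectors $v_1,\dots,v_m$. Then $\Psi(x)$ is the standard Gaussian measure of the parallelepiped $A=\{z:v_j\cdot z\leq x_j,\ j\leq m\}$. Let $A_j$ be its facets. For $v_k\ne\pm v_j$, let $A_{jk}=A_j\cap A_k$ and let $\theta_{jk}$ be the angle between $v_j$ and $v_k$, so that $\sin\theta_{jk}\geq\alpha$. Sums over pairs below run over such $j,k$.

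Let $\sigma_j$ and $\sigma_{jk}$ be the surface integrals of the standard Gaussian density over $A_j$ and $A_{jk}$. Let $\mu_j$ and $\mu_{jk}$ be the corresponding barycenters. Then
\begin{equation}\label{eq:deriv}
\partial_j\Psi=\sigma_j,\qquad\partial_k\sigma_j=\Psi_{jk}:=\frac{\sigma_{jk}}{\sin\theta_{jk}},\qquad\partial_j\sigma_j=-x_j\sigma_j-\sum_k\bar\Sigma_{jk}\Psi_{jk},
\end{equation}
and $\partial_k\sigma_j=0$ if $v_k=-v_j$. The last identity in \eqref{eq:deriv} holds because translating $A$ by $sv_j$ multiplies $\sigma_j$ by $\phi(x_j+s)/\phi(x_j)$.

We first use normal cones, as in \citet{FKLZ}. The points whose nearest point in $A$ lies in the relative interior of $A_{jk}$ include that interior plus the cone generated by $v_j$ and $v_k$. For $z\in A_{jk}$ and $y$ in this cone, $z\cdot y=\mu_{jk}\cdot y$. So this set has Gaussian measure at least
\[
\sigma_{jk}\theta_{jk}\int_0^\infty se^{-|\mu_{jk}|s-s^2/2}ds\geq\frac{c\,\sigma_{jk}\theta_{jk}}{(1+|\mu_{jk}|)^2}.
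\]
These sets are disjoint for distinct faces. Hence $\sum_{j,k}\sigma_{jk}\theta_{jk}(1+|\mu_{jk}|)^{-2}\leq C$, and likewise $\sum_j\sigma_j(1+|\mu_j|)^{-1}\leq C$.

By Jensen's inequality applied to $e^{\mu\cdot z}$, a set with Gaussian barycenter $\mu$ has Gaussian measure at most $e^{-|\mu|^2/2}$. Applying this in the affine hull of a face gives $\sigma_j\leq e^{-|\mu_j|^2/2}$ and $\sigma_{jk}\leq e^{-|\mu_{jk}|^2/2}$. We use these bounds for faces with $|\mu|>4\sqrt L$, and the cone bounds for the others. For $s=0,1,2$, this yields
\begin{equation}\label{eq:faces}
\sum_j\sigma_j|\mu_j|^s\leq CL^{(1+s)/2},\qquad
\alpha^2\sum_{j,k}\Psi_{jk}|\mu_{jk}|^s\leq\sum_{j,k}\theta_{jk}\sigma_{jk}|\mu_{jk}|^s\leq CL^{1+s/2}.
\end{equation}

\smallskip\noindent{\bf Proof of (a).} Combine \eqref{eq:deriv}, \eqref{eq:faces} and $|x_j|=|v_j\cdot\mu_j|\leq|\mu_j|$.

\smallskip\noindent{\bf Proof of (b).} Let $D$ be the smallest side length and $s_0=-D/2$. The continuous function $H(s)=\Psi(x+s\one)$ vanishes for $s\leq s_0$. By (a), $|H''|\leq CL/\alpha^2$ on $(s_0,\infty)$. The bivariate densities of $G$ are at most $1/(2\pi\alpha)$, and $x$ is balanced. So $H(s_0+\eps)\leq2\eps(2D+2\eps)/(2\pi\alpha)$, and the jump of $H'$ at $s_0$ is at most $2|s_0|/\alpha$. This jump adds at most $2|s_0|(s_0-s)_+/\alpha\leq2s^2/\alpha$ to the Taylor remainder.

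\smallskip\noindent{\bf Proof of (c).} For $\xi\in\IR^d$, define $\tilde\xi$ by $v_j\cdot\tilde\xi=\bar\xi_j$. Then $\sum_i\E\tilde\xi_i\tilde\xi_i^\top=I_d$. Let $D_\xi$ denote differentiation in $x$ along $\bar\xi$, which corresponds to translating $A$ along $\tilde\xi$. We have
\[
D_\xi^3\Psi=\sum_j\bar\xi_jD_\xi^2\sigma_j,\qquad D_\xi\sigma_j=-\sigma_j\,\mu_j\cdot\tilde\xi,\qquad D_\xi\Psi_{jk}=-\Psi_{jk}\,\mu_{jk}\cdot\tilde\xi .
\]
By \eqref{eq:deriv}, also $D_\xi\sigma_j=-x_j\bar\xi_j\sigma_j+\sum_k(\bar\xi_k-\bar\Sigma_{jk}\bar\xi_j)\Psi_{jk}$. Differentiating this gives
\begin{equation}\label{eq:D2}
D_\xi^2\sigma_j=-\bar\xi_j^2\sigma_j+x_j\bar\xi_j\sigma_j\,\mu_j\cdot\tilde\xi-\sum_k(\bar\xi_k-\bar\Sigma_{jk}\bar\xi_j)\Psi_{jk}\,\mu_{jk}\cdot\tilde\xi .
\end{equation}
Fix $\kappa\geq0$. By \eqref{eq:D2}, the Cauchy--Schwarz inequality and \eqref{eq:faces},
\[
\sum_{i,j}\E\big[|\bar\xi_{ij}|1_{\{|\bar\xi_{ij}|>\kappa\}}|D^2_{\xi_i}\sigma_j|\big]\leq\tau(\kappa)\Big(\sum_j(1+|\mu_j|^2)\sigma_j+2\sum_{j,k}\Psi_{jk}|\mu_{jk}|\Big)\leq\frac{C\tau(\kappa)}{\alpha^2}L^{3/2}.
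\]

It remains to show that $\sum_{i,j}\E|D_{\xi_i}^2\sigma_j|\leq CL^{3/2}$, with no dependence on $\alpha$. We use log-concavity in the manner of \citet[Section 2.1]{HC}. The standard Gaussian measure restricted to the convex set $A_j$ and normalized has covariance $C_j\preceq I_d$ \citep{BL}. Hence
\[
D^2_\xi\sigma_j=\sigma_j\big((\mu_j\cdot\tilde\xi)^2+\tilde\xi^\top(C_j-I_d)\tilde\xi\big)\leq\sigma_j(\mu_j\cdot\tilde\xi)^2,
\]
so that $|D_\xi^2\sigma_j|\leq2\sigma_j(\mu_j\cdot\tilde\xi)^2-D_\xi^2\sigma_j$. The first term contributes $2\sum_j\sigma_j|\mu_j|^2\leq CL^{3/2}$. For the second, \eqref{eq:D2} gives
\[
\sum_{i,j}\E D^2_{\xi_i}\sigma_j=\sum_j(x_j^2-1)\sigma_j-\sum_{j<k}(x_j+x_k)\frac{1-\cos\theta_{jk}}{\sin\theta_{jk}}\sigma_{jk}.
\]
Now $|x_j+x_k|=|(v_j+v_k)\cdot\mu_{jk}|\leq2\cos(\theta_{jk}/2)|\mu_{jk}|$. So each term of the last sum is at most $\theta_{jk}\sigma_{jk}|\mu_{jk}|$ in absolute value, and \eqref{eq:faces} applies.
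\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comp}]
By approximation, assume that $\Sigma$ is invertible. The second inequality follows from Taylor's formula and Lemma \ref{lem:gauss}(a). The first is trivial unless $\ninf{\Sigma'-\Sigma}\leq\alpha^2/8$. In that case \eqref{eq:norm} holds along the segment from $\Sigma$ to $\Sigma'$. By the heat equation and Lemma \ref{lem:gauss}(a), the derivative of $\Psi(x)$ along this segment is at most $CL\alpha^{-2}\ninf{\Sigma'-\Sigma}$ in absolute value.
\end{proof}

The remaining proofs use some elementary facts. Put $e_{jk}=1_{\{j=k\}}-p_k$. Then
\[
\partial_kp_j=p_je_{jk}/h,\qquad\sum_k|e_{jk}|=2(1-p_j).
\]
Let $J$ be an index with $y_J=M$. Since $p_j\leq1/2$ for $j\ne J$,
\begin{equation}\label{eq:N}
\sum_jp_j(1-p_j)\leq\min\{1,N\},\qquad e^{(F-M)/(2h)}\leq\sum_j\sqrt{p_j}\leq1+N,\qquad\sum_{j\ne J}\sqrt{p_j}\leq2N.
\end{equation}
Since $\sqrt{p_j}=e^{-(F-y_j)/(2h)}$, we also have
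\begin{equation}\label{eq:sqrt}
p_je^{-|y_j|/(2h)}\leq\sqrt{p_j}\,e^{-|F|/(2h)}.
\end{equation}
Call a non-negative function of $y$ \emph{stable} if it changes by at most an absolute constant factor when $y$ moves by at most $2h$ in the maximum norm. The functions $\sqrt{p_j}$, $e^{-|F|/(2h)}$ and $e^{-|y_j|/(2h)}$ are stable. Stability is preserved by sums and by products of boundedly many factors. In particular, $1-p_j=\sum_{k\ne j}p_k$ and $|e_{jk}|$ are stable.

\begin{proof}[Proof of Lemma \ref{lem:point}]
The functions $Q$ and $S$ are stable by the preceding remarks. The bound for $S$ follows from \eqref{eq:N} and \eqref{eq:sqrt}. If $\chi_r(y_j)\ne\chi_r(M)$, then $j\ne J$, $y_j<r$ and $F>-r$. Hence $|F|\leq F-y_j+r$ and $p_j\leq C\sqrt{p_j}e^{-|F|/(2h)}$. Summing over these $j$ completes the proof of \eqref{eq:P2}.

For $1\leq k\leq6$ we have $|g^{(k)}(s)|\leq Ce^{-|s|/2}$. Integrating from $y_j/h$ to $F/h$ gives, for $0\leq k\leq5$,
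\begin{equation}\label{eq:gk}
\sum_jp_j|g^{(k)}(y_j/h)-g^{(k)}(F/h)|\leq Ce^{-|F|/(2h)}\sum_jp_j(p_j^{-1/2}-1)\leq CQ .
\end{equation}
This is \eqref{eq:P1} for $k=0$.

For $2\leq l\leq5$, the tensor $h^{l-1}\nabla^lF$ is the $l$th cumulant of the random vector which equals $\mathbf e_j$ with probability $p_j$. It is a combination of products of central moments of order at least two. Hence $h^{l-1}\|\nabla^lF\|_1\leq C\sum_jp_j(1-p_j)\leq CN$. By the chain rule, for $1\leq k\leq5$,
\[
\|h^k\nabla^kf-g^{(k)}(F/h)\,p^{\otimes k}\|_1\leq CQ .
\]
Finally, $\|p^{\otimes k}-\sum_jp_j\mathbf e_j^{\otimes k}\|_1=2(1-\sum_jp_j^k)\leq CN$. Together with \eqref{eq:gk}, this proves \eqref{eq:P1}.
\end{proof}

Both of the last two lemmas start from a leave-one-out identity. Let $(\zeta_i')$ be an independent copy of $(\zeta_i)$, and let $U$ be an independent uniform variable on $[0,1]$. Put $Y^{(i)}=Y-\bar\zeta_i$ and $Y^{[i]}=Y^{(i)}+U\bar\zeta_i'$. Let $A:\IR^m\to\IR^m$ be bounded with bounded continuous derivative. Expanding $A(Y)$ around $Y^{(i)}$, and integrating by parts in $\zeta_0$, we get
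\begin{equation}\label{eq:stein}
\E[\bar V\cdot A(Y)]-\sum_{j,k}\Cov(\bar V)_{jk}\E\partial_kA_j(Y)=\sum_{i=1}^n\sum_{j,k}\E\big[\bar\zeta'_{ij}\bar\zeta'_{ik}\big(\partial_kA_j(Y^{[i]})-\partial_kA_j(Y)\big)\big].
\end{equation}
A stable function has comparable values at $Y$, $Y^{(i)}$ and $Y^{[i]}$. By \eqref{eq:V} and H\"older's inequality,
\begin{equation}\label{eq:mom}
\sum_{i=1}^n\E|\bar\zeta'_{ij}\bar\zeta'_{ik}|\leq1,\qquad\sum_{i=1}^n\E\big[|\bar\zeta'_{ij}\bar\zeta'_{ik}|(|\bar\zeta'_{il}|+|\bar\zeta_{il}|)\big]\leq2\lambda .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Write $\Theta=\Theta(V,x)$. Let $c_1,\dots,c_m\in[-1,1]$, and let $\varphi\in C^1(\IR)$ satisfy
\begin{equation}\label{eq:phi}
|\varphi(s)|+h|\varphi'(s)|\leq Che^{-|s|/(2h)}.
\end{equation}
Apply \eqref{eq:stein} to $A_j=c_jp_j\varphi(y_j)/\Var(\bar V_j)$. We have $|\bar V\cdot A(Y)|\leq Ch\ninf VS(Y)$ and
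\[
\partial_kA_j=\frac{c_j}{\Var(\bar V_j)}\Big(1_{\{j=k\}}p_j\varphi'(y_j)+\frac{p_je_{jk}\varphi(y_j)}h\Big).
\]
The second summand is bounded by the stable function $Cp_j|e_{jk}|e^{-|y_j|/(2h)}$. By \eqref{eq:sqrt}, the sum of these functions over $j,k$ is at most $CQ$. So, by \eqref{eq:mom}, the second summand contributes at most $C\E Q(Y)$ to each side of \eqref{eq:stein}. The same bound applies to the error made by evaluating $p_j$ at $Y^{(i)}$ on the right side, because a shift by at most $h$ changes $p_j$ by at most $Cp_j(1-p_j)$. Therefore
\begin{equation}\label{eq:diag}
\Big|\E\sum_jc_jp_j(Y)\varphi'(Y_j)\Big|\leq C\Theta+C\,\mathcal T(\varphi'),
\end{equation}
where
\[
\mathcal T(u)=\sum_{i,j}\E\Big[(\bar\zeta_{ij}')^2p_j(Y^{(i)})\big|u(Y^{(i)}_j+U\bar\zeta'_{ij})-u(Y^{(i)}_j+\bar\zeta_{ij})\big|\Big].
\]
If $|u'(s)|\leq Ch^{-1}e^{-|s|/(2h)}$, then stability and \eqref{eq:mom} give
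\begin{equation}\label{eq:Tsmooth}
\mathcal T(u)\leq C(\lambda/h)\E S(Y)\leq C\Theta .
\end{equation}
Take $\varphi(s)=hg^{(k-1)}(s/h)$, and let $c_j$ be the product of the $j$th entries of $z_1,\dots,z_k$. Then \eqref{eq:P1}, \eqref{eq:diag} and \eqref{eq:Tsmooth} give \eqref{eq:one1}.

For \eqref{eq:one2}, take $c_j=1$ and $\varphi(s)=\int_{-\infty}^s(\chi_r(t)-g(t/h))dt$. The integrand is odd and bounded by $Ce^{-|t|/h}$, so \eqref{eq:phi} holds. By Lemma \ref{lem:point}, \eqref{eq:diag} and \eqref{eq:Tsmooth}, it remains to bound $\mathcal T(\chi_r)$.

Since $\zeta_i$ is independent of $Y^{(i)}$, we may replace it in $\mathcal T(\chi_r)$ by a further independent copy $\zeta_i''$. Put $s_{ij}=\Var(\bar\zeta_{ij})^{1/2}$ and $a_{ij}=|\bar\zeta'_{ij}|+|\bar\zeta''_{ij}|+2s_{ij}\leq4h$. The increment of $\chi_r$ is at most $\min\{1,a_{ij}/r\}$, and it vanishes unless $|Y_j^{(i)}|\leq r+a_{ij}-2s_{ij}$. The independent event $\{|\bar\zeta_{ij}|\leq2s_{ij}\}$ has probability at least $3/4$. Inserting its indicator, we obtain
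\[
\mathcal T(\chi_r)\leq C\sum_{i,j}\E\big[p_j(Y)\,a_{ij}^2\min\{1,a_{ij}/r\}\,1_{\{|Y_j|\leq r+a_{ij}\}}\big].
\]
The indicator here is at most $C(1+a_{ij}^2/r^2)\,e^{-|Y_j|/(2h)}/(1+Y_j^2/r^2)$. Moreover, $a_{ij}$ is independent of $Y$, and
\[
\sum_i\E\big[a_{ij}^3/r+a_{ij}^4/r^2\big]\leq C(\lambda/r+\lambda^2/r^2)\leq C\lambda/r.
\]
Separating the index $J$ and using \eqref{eq:N} and \eqref{eq:sqrt}, we conclude that
\[
\mathcal T(\chi_r)\leq\frac{C\lambda}r\,\E\sum_j\frac{p_j(Y)e^{-|Y_j|/(2h)}}{1+Y_j^2/r^2}\leq\frac{C\lambda}r\,\E\Big[\frac1{1+M(Y)^2/r^2}+2Q(Y)\Big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Write $\rho=\rho(V,G)$ and $\psi(s)=1/\cosh(s/w)$. Then $|\psi'|\leq\psi/w$, $|\psi''|\leq\psi/w^2$, and $\psi(F)$ is stable. Inside expectations, $F$, $M$, $N$, $Q$ and $S$ are evaluated at $Y$. The main task is to bound
\[
\vartheta:=\E[N\psi(F)]\geq\E Q .
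\]

\smallskip\noindent{\bf Preliminary estimates.}
Since $w\geq2h$, \eqref{eq:N} gives $e^{(F-M)/w}\leq1+N$. Hence
\begin{equation}\label{eq:FM}
|\psi(F)-\psi(M)|+w|\psi'(F)-\psi'(M)|\leq2N\psi(F).
\end{equation}
We have $\E\psi'(M)=-\int\psi''(s)P(M\leq s)ds$ and $|P(M\leq s)-\Psi(x+s\one)|\leq\rho$. As $\psi''$ integrates affine functions to zero, Lemma \ref{lem:gauss}(b) bounds the Gaussian part by $CwL/\alpha^2$. With \eqref{eq:FM} and \eqref{eq:anti}, this gives
\begin{equation}\label{eq:psi}
|\E\psi'(F)|\leq\frac Cw\Big(\frac{w^2L}{\alpha^2}+\rho+\vartheta\Big),\qquad\E\psi(F)\leq C(w\sqrt L+\rho+\vartheta).
\end{equation}

Next, $\E e^{s\bar V_j}\leq e^{s^2}$ for $0\leq s\leq1/h$. Taking $s=1/(2w)$ and using $w^2L\leq1/12$, we get
\begin{equation}\label{eq:tail}
\sqrt m\,\E(\ninf V-1/w)_+\leq2wm^{3/2}e^{-1/(4w^2)}\leq2w .
\end{equation}
The indicator of $\{\ninf V>z,\ -s<M\leq s\}$ is a signed sum of four indicators of hyperrectangles. For $G$ in place of $V$, this event has probability at most $Cs\min\{\sqrt L,m^2e^{-z^2/8}\}$. The first bound is Lemma \ref{lem:known}. For the second, take a union bound over the index attaining $M$ and condition on that coordinate. If its absolute value exceeds $z/2$, bound its density by $e^{-z^2/8}$. Otherwise, bound the conditional probability of $\{\ninf G>z\}$ by $me^{-z^2/8}$.

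Integrating over $z\in[0,1/w]$, and over $s>0$ against $-\psi'(s)ds$, and using \eqref{eq:tail}, we get $\E[\ninf V\psi(M)]\leq C(wL+\rho/w)$. Since $N\leq\sqrt m$, \eqref{eq:tail} also gives $\E[\ninf VN\psi(F)]\leq\vartheta/w+2w$. By \eqref{eq:FM},
\begin{equation}\label{eq:weight}
\E\big[\ninf V\big(\psi(M)+(1+N)\psi(F)\big)\big]\leq\frac Cw(w^2L+\rho+\vartheta).
\end{equation}

\smallskip\noindent{\bf The Stein identity.}
Apply \eqref{eq:stein} to $A_j=\sqrt{p_j}\,\psi(F)$. By \eqref{eq:N}, $\E[\bar V\cdot A(Y)]$ is bounded by \eqref{eq:weight}. We have
\[
\partial_kA_j=\sqrt{p_j}\Big(\frac{e_{jk}}{2h}\psi(F)+p_k\psi'(F)\Big).
\]
By \eqref{eq:gap}, $\alpha^2/2\leq1-\bar\Sigma_{jk}\leq2$ for $j\ne k$. Hence $t_j:=\sum_kp_k(1-\bar\Sigma_{jk})$ lies between $\alpha^2(1-p_j)/2$ and $2(1-p_j)$. Using $\alpha^2/h=K/w$ and \eqref{eq:N}, we get
\begin{align}
\sum_{j,k}\bar\Sigma_{jk}\partial_kA_j&=\Big(\frac{\psi(F)}{2h}-\psi'(F)\Big)\sum_j\sqrt{p_j}\,t_j+\psi'(F)\sum_j\sqrt{p_j}\nonumber\\
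&\geq\frac{K/4-3}{w}N\psi(F)+\psi'(F).\label{eq:div}
\end{align}
Differentiating once more, we find that $|\partial_{kl}A_j|$ is bounded by the stable function
\[
U_{jkl}=C\sqrt{p_j}\,\psi(F)\Big(\frac{|e_{jk}e_{jl}|+p_k|e_{jl}|+p_l|e_{jk}|+p_k|e_{kl}|}{h^2}+\frac{p_kp_l}{w^2}\Big).
\]
By \eqref{eq:N}, $\sum_{j,k,l}U_{jkl}\leq C\psi(F)(N/h^2+1/w^2)$. Condition \eqref{eq:K} says that $\lambda/h^2\leq1/w$. So, by \eqref{eq:mom} and \eqref{eq:psi}, the right side of \eqref{eq:stein} is at most, in absolute value,
\[
C\lambda\Big(\frac{\vartheta}{h^2}+\frac{\E\psi(F)}{w^2}\Big)\leq\frac Cw(\lambda\sqrt L+\rho+\vartheta).
\]
Combining this with \eqref{eq:psi}, \eqref{eq:weight} and \eqref{eq:div} gives $K\vartheta\leq C(\eps_0+\rho+\vartheta)$. For $K_0$ large enough, it follows that
\[
\vartheta\leq C(\eps_0+\rho)/K .
\]

\smallskip\noindent{\bf Conclusion.}
By \eqref{eq:P2} and \eqref{eq:anti}, $\E S\leq C(h\sqrt L+\rho+\vartheta)$. By \eqref{eq:P2} and \eqref{eq:weight}, $h\E[\ninf VS]\leq C(h/w)(w^2L+\rho+\vartheta)$. Each of $h$, $\lambda/h$ and $h/w$ is at most $1/K$. Adding these estimates to $\E Q\leq\vartheta$ proves the lemma.
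\end{proof}

\end{document}
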